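\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mq}{\mathbb Q}
\newcommand{\mr}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fr}{\mathfrak}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\js}[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Unconditional nonvanishing at the central point]{Unconditional nonvanishing of elliptic curve L-functions in a family without twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

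\begin{abstract}
We prove unconditionally that $\gg X^{5/6}(\log X)^{-2/5}$ curves of height $O(X)$ in Young's family, which contains no pair of quadratic twists, have nonzero central value. Young obtained $\gg X^{5/6-\varepsilon}$ assuming the Generalized Riemann Hypothesis and a hypothesis on the root number.
\end{abstract}
\maketitle

\section{Introduction and statement of results}
\subsection{Statement of main results}
A basic question about a family of L-functions is how many of its members are nonzero at the center $s=\frac12$. Young \cite{Y} took up this question for the curves $E_{a,b}:y^2=x^3+ax+b$ with $a,b>0$ and $(a,b)$ in
\[
S=\{(a,b)\in\mz^2: b\text{ odd},\ p^2\mid a\Rightarrow p^3\nmid b\}.
\]
These curves lie in distinct quadratic twist classes. Put
\[
R_0(X)=\#\{(a,b)\in S: L(\tfrac12,E_{a,b})\ne0,\ 1\le a\le X^{1/3},\ 1\le b\le X^{1/2}\}.
\]
Young proved $R_0(X)\gg X^{5/6-\varepsilon}$ under the Generalized Riemann Hypothesis and an equidistribution hypothesis for the root number. We remove both assumptions and reduce the loss to a small power of $\log X$.

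\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and large $X$,
\[
R_0(X)\gg_\varepsilon \frac{X^{5/6}}{(\log X)^{\log4-1+\varepsilon}}.
\]
Here $\log 4-1=0.386\ldots$.
\end{theorem}

The curves can be placed in any region of the quadrant and in a prescribed congruence class.

\begin{theorem}\label{thm:local}
Fix a nonempty open set $\mathcal R\subset(0,\infty)^2$, a pair $(a_1,b_1)\in S$, a modulus $N_0$ prime to $5$, and $\varepsilon>0$. Consider the pairs $(a,b)\in S$ with
\[
(a,b)\equiv(a_1,b_1)\pmod{N_0},\qquad (aX^{-1/3},bX^{-1/2})\in\mathcal R.
\]
For large $X$, there are $\gg X^{5/6}(\log X)^{1-\log4-\varepsilon}$ of them with $\Sel_5(E_{a,b})=0$ and $L(\frac12,E_{a,b})\neq0$. The same lower bound holds for the number with $|\Sel_5(E_{a,b})|=5$ and root number $-1$.
\end{theorem}

In the larger family of all elliptic curves ordered by height, Bhargava and Shankar \cite{BS3} proved that a positive proportion have nonzero central value. Bhargava, Skinner and Zhang \cite{BSZ} obtained $16.50\%$, and \cite{BS5} gives $20.62\%$ when combined with the recent Selmer converse \cite{O}. These arguments find curves of root number $+1$ by pairing $E_{a,b}$ with its twist $E_{a,-b}$, in congruence classes where the two have opposite signs. They cannot tell which of the two has sign $+1$. They therefore give no lower bound for $R_0(X)$, nor any in a class where this twist preserves the sign. Theorem \ref{thm:local} covers these situations, although it does not change the percentages just quoted.

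Without twists, one meets the parity problem for $4a^3+27b^2$. Merikoski \cite{M} has studied polynomials of this shape under a conjecture on Hecke eigenvalues. We know of no earlier unconditional proof that even the root number is $+1$ for $X^{5/6-\varepsilon}$ of Young's curves.

We do not reach the expected order $R_0(X)\asymp X^{5/6}$. Our weights concentrate on discriminants with about $2\log\log X$ prime factors, and this is the source of the exponent $\log4-1$.

\subsection{Overview of the proof}
We shall weight a set of curves with no rational $5$-torsion in such a way that
\begin{enumerate}
\item[(a)] each sign of the root number $\epsilon_E$ has probability at least $0.055$;
\item[(b)] the mean of $|\Sel_5(E)|$ is at most $6+o(1)$.
\end{enumerate}
The conclusion is then drawn as in \cite{BS3,BS5}. The parity theorem gives
\begin{equation}\label{eq:LP}
\begin{split}
|\Sel_5(E)|&\ge 5+20\cdot\one_{\epsilon_E=1}-24\cdot\one_{|\Sel_5(E)|=1},\\
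|\Sel_5(E)|&\ge 1+124\cdot\one_{\epsilon_E=-1}-120\cdot\one_{|\Sel_5(E)|=5}.
\end{split}
\end{equation}
Since $0.055>1/20>5/124$, the orders $1$ and $5$ each have probability bounded away from zero.

To obtain (a) we take $a=a_0yz^2$ and $b=b_0xz^2$, where $x,y,z$ are now parameters and $z$ is a small power of $\log X$. Apart from $z^4$ and a constant, the discriminant is a norm $k$ from an imaginary quadratic order of discriminant $\asymp y^3$. Up to a fixed sign, the root number is $\mu(k)\js xy$. The extra variable $z$ makes $k$ slightly larger than the square of the class number. This is just enough to estimate bilinear sums over factorizations of $k$ into two nearly equal parts.

That estimate adapts the amplification by small primes of Matom\"aki and Radziwi\l\l\ \cite{MR} to Hecke characters; see also \cite{MT} for the corresponding barrier in arithmetic progressions. The use of a quadratic field to break parity through bilinear sums is familiar from Friedlander and Iwaniec \cite{FI}.

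Our proof of (b) allows divisibility conditions only to moduli below $X^{1/60}$, so it does not apply to such a bilinear weight. We therefore use two weights. The first, $\nu$, forces $k$ to have a factor $q\approx X^{1/61}$ with evenly spread divisors. The second, $\nu_1$, is bilinear and essentially bounded by $\nu$. To construct it we need only split $k/q$ into parts that agree to within a factor $q$. This is possible often enough for $\nu_1$ to carry about $12\%$ of the mass of $\nu$, and half of that belongs to each sign.

\subsection{Organization of the paper}
Section \ref{sec:review} lists the facts we use about elliptic curves. Section \ref{sec:family} defines the weights and states (a) and (b) precisely. They are proved in Sections \ref{sec:root} and \ref{sec:selmer}.

An integer is \emph{$t$-rough} if it has no prime factor $\le t$. We write $\lambda$ for the Liouville function, $\tau$ for the divisor function, $*$ for Dirichlet convolution, and $|\fr a|$ for the norm of an ideal. Implied constants may depend on all fixed data.

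\section{Review of elliptic curves}\label{sec:review}
Let $E=E_{a,b}$ and $\Delta=4a^3+27b^2\ne0$.
\begin{enumerate}
\item[(E1)] We have $\epsilon_E=-\prod_p\epsilon_p$, where $\epsilon_p$ is a $p$-adically locally constant function of $(a,b)$ and equals $1$ at good primes. For $p\ge5$, we have $\epsilon_p=-\js{6b}p$ if $p\mid\Delta$ and $p\nmid b$, and $\epsilon_p=\js{-3}p$ if $p^2\mid a$ and $p^2\,\|\,b$. See \cite{R,H}.
\item[(E2)] If $E(\mq)[5]=0$, then $\epsilon_E=(-1)^{\dim\Sel_5(E)}$ \cite{DD}.
\item[(E3)] Suppose that $E$ has good ordinary reduction at $5$, that $E[5]$ is irreducible, and that $l\,\|\,\Delta$ for some prime $l>5$. Then $\Sel_5(E)=0$ implies $L(\frac12,E)\neq0$. This is due to Skinner and Urban \cite{SU}; see \cite[Theorem 5]{BSZ}.
\end{enumerate}

\section{The family and its root number}\label{sec:family}
\subsection{A formula for the root number}
Fix the data of Theorem \ref{thm:local}. Choose distinct primes $l_1,l_2\nmid30N_0$ with $l_2\equiv2\pmod{15}$. Then choose positive integers $a_0,b_0$, all of whose common prime factors divide $2N_0$, such that $(a_0,b_0)$ is congruent to
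\[
(a_1,b_1)\bmod (2N_0)^3,\quad (1,0)\bmod5,\quad(-3,2+l_1)\bmod l_1^2,\quad(0,1)\bmod l_2 .
\]
Then $(a_0,b_0)\in S$. The last three congruences imply the hypotheses of (E3). In particular, Frobenius at $l_2$ has characteristic polynomial $t^2+l_2$, which is irreducible modulo $5$.

Let $\Delta_0=4a_0^3+27b_0^2$, let $\epsilon_0$ be the root number of $E_{a_0,b_0}$, and let $P_*$ be a large constant. The constants in terms $O(1/P_*)$ will be absolute. Fix a multiple $N$ of $N_0(108a_0b_0\Delta_0)^2$ and of all primes $\le P_*$. By (E1), we may assume that $\epsilon_p$ is constant on the class $(a_0,b_0)\bmod N$ for every $p\mid N$. For positive $x,y,z\equiv1\pmod N$ put
\[
a=a_0yz^2,\qquad b=b_0xz^2,\qquad E=E_{a,b},\qquad k=\frac{27b_0^2x^2+4a_0^3y^3z^2}{\Delta_0}.
\]
Thus $\Delta=\Delta_0z^4k$ and $k\equiv1\pmod{N/\Delta_0}$, so $(k,N)=1$.

\begin{prop}\label{prop:root}
If $z$ is squarefree and $(x,yz)=1$, then $(a,b)\in S$. If $k$ is also squarefree, then
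\[
\epsilon_E=\epsilon_0\,\mu(k)\js xy .
\]
\end{prop}
\begin{proof}
At primes dividing $N$, the valuations of $a,b$ are those of $a_0,b_0$. Any other common prime factor $p$ divides $z$, and then $p^2\,\|\,b$. Hence $(a,b)\in S$. By (E1),
\[
\epsilon_E=\epsilon_0\js{-3}z\mu(k)\js{6b_0x}k .
\]
The congruences give $\js{-3}z=\js{6b_0}k=1$. By quadratic reciprocity,
$\js xk=\js kx=\js{\Delta_0a_0y}x=\js yx=\js xy$.
\end{proof}

\subsection{The weights}
We may assume that $\varepsilon$ is small. Let $\delta>0$ be the absolute constant of Lemma \ref{lem:good}, and put
\begin{gather*}
\cL=\log X,\quad Z=\cL^\varepsilon,\quad P=Z^2,\quad W=P^\ell,\quad Y=X^{1/3}Z^{-2},\quad T=Y^3Z^2,\\
J=\lfloor\log\log\cL\rfloor,\quad H=\frac{\cL}{61J},\quad U=X^{J^{-1/2}},\quad D=X^{J^{-1/4}},
\end{gather*}
where $\ell$ is a fixed integer with $W^\delta\ge\cL^{100}$. Note that $J^{O(J)}=\cL^{o(1)}$. Set
\[
\xi=9b_0x+2a_0yz\sqrt{-3a_0y},\qquad\text{so that}\quad \xi\bar\xi=3\Delta_0k.
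\]
Take nonzero smooth functions $\omega_1,\omega_2,\omega_3\ge0$, compactly supported in $(0,\infty)$, $(0,\infty)$ and $(0,\pi/2)$ respectively, and let
\[
\Omega(x,y,z)=\omega_1(y/Y)\,\omega_2(k/T)\,\omega_3(\arg\xi).
\]
This is a fixed smooth function of $(x/T^{1/2},y/Y,z/Z)$ with compact support in $(0,\infty)^3$. We choose the supports so that $(aX^{-1/3},bX^{-1/2})\in\mathcal R$ whenever $\Omega\neq0$.

From now on $x,y,z\equiv1\pmod N$ and $y$ is $W$-rough. We write
\[
\av f=\sum_{x,y,z}\Omega(x,y,z)f(x,y,z),\qquad \cV=T^{1/2}YZ=X^{5/6}Z^{-3}.
\]
Since $z<W$, the pair $(a,b)$ determines the triple $(x,y,z)$.

\begin{defi}
Let $\pi_0,\pi_1,\pi_2$ be the indicators of the primes in $(P,2P]$, $(W,2W]$ and $(e^H,e^{H(1+1/J)}]$. Let $\sigma$ be the indicator of the squarefree $d\le D$ with at most $(1+\varepsilon)\log\cL$ prime factors, all in $(2W,U]$. Put
\[
\gamma=\pi_0*\pi_1*\pi_2^{*J}*\sigma*\sigma,\qquad \nu=\mu^2(q)\gamma(q),
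\]
where $q$ is the largest divisor of $k$ composed of primes $\le U$. Let $\nu^*=\nu$ if $z$ is squarefree and $(x,yz)=1$, and $\nu^*=0$ otherwise.
\end{defi}

On the support of $\gamma$ we have
\begin{equation}\label{eq:gamma}
q=X^{1/61+o(1)},\qquad \sum_{p\mid q}\frac1p\ll\frac1P,\qquad \gamma(q)\le\cL^{(1+\varepsilon)\log4+o(1)}.
\end{equation}
By the inequalities of Markov and Chebyshev, the two truncations in $\sigma$ remove a proportion $o(1)$ of $\sum1/d$. Hence $\sum\sigma(d)/d\sim\log U/\log W$. A repeated prime factor of $q$ must exceed $W$, and so
\begin{equation}\label{eq:G}
\cG:=\sum_q\frac{\mu^2(q)\gamma(q)}q\sim\sum_q\frac{\gamma(q)}q=\cL^{2+o(1)}.
\end{equation}

\begin{theorem}\label{thm:root}
We have $\av\nu=\cV\cL^{1+o(1)}$. If $P_*$ and $X$ are large, then for either sign
\[
\av{\nu^*\one_{\epsilon_E=\pm1}}\ge0.055\av\nu .
\]
\end{theorem}

\begin{theorem}\label{thm:selmer}
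We have $\av{\nu^*|\Sel_5(E)|}\le(6+o(1))\av{\nu^*}$.
\end{theorem}

By \eqref{eq:LP}, which follows from (E2), the Selmer orders $1$ and $5$ each have $\nu^*$-mass $\gg\av\nu$. Dividing by the bound for $\gamma$ in \eqref{eq:gamma} gives at least
\[
X^{5/6}\cL^{1-(1+\varepsilon)\log4-3\varepsilon+o(1)}
\]
curves of each kind. With (E2), (E3) and Proposition \ref{prop:root}, this proves Theorem \ref{thm:local}. Theorem \ref{thm:main} is the case $\mathcal R=(0,1)^2$, $N_0=1$.

\section{The proof of Theorem \ref{thm:root}}\label{sec:root}
\subsection{Outline of the proof}
We shall construct a weight $\nu_1\ge0$ such that
\begin{align}
\av{\max(\nu_1-\nu,0)}&=o(\av\nu),\label{eq:dom}\\
\av{\nu_1\lambda(k)\js xy}&=o(\av\nu),\label{eq:cancel}\\
\av{\nu_1}&\ge(0.12-O(1/P_*))\av\nu.\label{eq:mass}
\end{align}
We shall also see that nonsquarefree $k$ contribute $o(\av\nu)$ to $\av\nu$ and $\av{\nu_1}$, and that nonsquarefree $z$ contribute a proportion $O(1/P_*)$ of $\av\nu$. If $k$ is squarefree then $(x,yz)=1$. So Proposition \ref{prop:root} gives each sign a $\nu^*$-mass of at least $(0.06-O(1/P_*))\av\nu$, as required.

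For fixed $y$, let $K=\mq(\sqrt{-3a_0y})$, with ring of integers $\cO$, discriminant $d_K$, class number $h_K$ and quadratic character $\chi_K$. The part of $(\xi)$ above $N$ has norm $3\Delta_0$, so it is $\fr c=(\xi,3\Delta_0)$. This ideal does not depend on $x$ or $z$. If $(x,y)=1$, then
\[
(\xi)=\fr{ck},\qquad|\fr k|=k,\qquad(\fr k,Ny)=1.
\]
Sums over ideals are over integral ideals prime to $Ny$.

\subsection{Preliminary cleaning}
We use the Hecke characters $\psi$ of $K$ modulo $\fr f=N^2y\cO$ such that $\psi((\alpha))=(\alpha/|\alpha|)^{j}$ for $\alpha\equiv1\pmod{\fr f}$, where $j=j(\psi)\in\mz$. Call $\psi$ \emph{special} if $\psi(\fr a)=\chi(|\fr a|)$ for a Dirichlet character $\chi$ of conductor prime to $y$. This conductor divides $d_K|\fr f|$, so it is bounded and there are $O(1)$ special characters.

\begin{lemma}\label{lem:good}
There is an absolute $\delta\in(0,1/8)$ such that all but $O(YW^{-1/2})$ of the $W$-rough $y\asymp Y$ are \emph{good}, meaning that they are squarefree and have the following properties.
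\begin{enumerate}
\item[(i)] Let $|j(\psi)|\le W$ and $W\le t\le X^2$, with $t\ge e^{\sqrt\cL}$ if $\psi$ is special. Then
\[
\sum_{|\fr p|\le t}\psi(\fr p)\log|\fr p|=\one_{\psi=1}t+O(tW^{-2\delta}).
\]
\item[(ii)] $\sum_{p>t}\chi_K(p)p^{-\vartheta}=o(1)$ uniformly for $t\ge W$ and $\vartheta\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only $O(Y/W)$ of these $y$ are not squarefree. Thorner and Zaman \cite[Theorem 1.2]{TZ} proved the following density estimate. The cuspidal L-functions on $GL_n/\mq$ of analytic conductor $\le Q$, with central character trivial on the positive reals, have in total $O_n((QW)^{10^7n^4\eta})$ zeros with real part $>1-\eta$ and height $\le W$. Call an L-function bad if it has such a zero with $\eta=4\delta$. For small $\delta$, $n\le2$ and $Q\ge W$, there are $O(Q^{1/10})$ bad ones.

If $\psi$ does not factor through the norm, it induces a cusp form of analytic conductor $\ll y^3W^2\le X^2$. A cusp form is induced from at most three quadratic fields. So we discard $O(X^{1/5})$ values of $y$ to avoid bad forms.

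Otherwise the L-function of $\psi$ is the product of those of $\chi$ and $\chi\chi_K$, whose conductors divide $d_K|\fr f|$. Let $y_1$ be the greatest common divisor of $y$ and one of these conductors. That conductor is $O(y_1^3)$, and either $y_1=1$ or $y_1>W$. For $Q\ge W$, only $O(Q^{3/10})$ values $y_1\le Q$ arise from bad characters. We discard the $O(YW^{-1/2})$ values of $y$ divisible by such a $y_1>W$.

The explicit formula \cite[Chapter 5]{IK}, truncated at height $W$, now bounds the sum over primes for each remaining cusp form, and each character with $y_1>W$, by $O(tW^{-4\delta}\cL^6)$ for $W\le t\le\exp(\cL^3)$. The case $y_1=1$ occurs only for special $\psi$, and there the prime number theorem to a bounded modulus applies. This proves (i).

The same estimate holds for $\chi_K$. For $t>\exp(\cL^3)$ we use the classical bound $O(te^{-c\sqrt{\log t}})$, noting that there is no real zero above $1-4\delta$. Partial summation gives (ii).
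\end{proof}

For good $y$, (ii) gives $(\log W)^{-1}\ll L(1,\chi_K)\ll\log W$. By the class number formula and the hyperbola method,
\begin{equation}\label{eq:ideals}
h_Ky=Y^{3/2}\cL^{o(1)},\qquad\#\{\fr a:|\fr a|\le t\}\ll t\log W\quad(t\ge Y).
\end{equation}

\begin{lemma}\label{lem:exc}
The support of $\Omega$ contains $O(\cV W^{-1/2})$ triples for which $y$ is not good or $p^2\mid k$ for some $p>W$.
\end{lemma}
\begin{proof}
It remains to treat the second condition. Fix $y$ and $z$. A prime $p\mid y$ accounts for $O(T^{1/2}/p)$ values of $x$, and there are $O(\cL)$ such primes. Any other prime $W<p\le T^{2/5}$ accounts for $O(T^{1/2}/p^2+1)$ values. If $p>T^{2/5}$, then $k=cp^2$ with $c\ll T^{1/5}$. For each $c$, the equation $(9b_0x)^2-3\Delta_0cp^2=-12a_0^3y^3z^2$ has $X^{o(1)}$ solutions in our range, by the standard bound for Pell equations \cite{Es}.
\end{proof}

Both of our weights are $O(\cL^3)$, and on their supports $k$ has no repeated prime factor $\le W$. Thus nonsquarefree $k$, and values of $y$ that are not good, contribute $O(\cV\cL^{-50})$.

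\subsection{Summing over $x$ and $y$}
Put
\[
A_z=\frac1{N^2}\iint\Omega\,dx\,dy,\qquad
\Pi=\prod_{p\le W,\ p\nmid N}\Big(1-\frac1p\Big)\prod_{p\le U,\ p\nmid N}\Big(1-\frac1p\Big)=\cL^{-1+o(1)}.
\]

\begin{lemma}\label{lem:sieve}
Let $z\asymp Z$. Let $n\le X^{0.52}$ be squarefree and $P$-rough, with $\sum_{p\mid n}1/p\ll1/P$. Then, uniformly,
\[
\sum_{\substack{x,y:\ n\mid k\\ k/n\ U\text{-rough}}}\Omega(x,y,z)=\big(A_z+o(T^{1/2}Y)\big)\frac\Pi n .
\]
\end{lemma}
\begin{proof}
For $p\nmid Nz$, the solutions of $k\equiv0\pmod p$ are parametrized bijectively by $(x,y)=(c_1t^3,c_2t^2)$, for certain units $c_1,c_2$. By Weil's bound, a nontrivial additive character has sum at most $2\sqrt p$ in absolute value over them. So if $m\mid n$ and $(e,m)=1$, Poisson summation shows that the sum of $\Omega\one_{m\mid k}$ over a class of $(x,y)$ modulo $e$, without the roughness condition, is
\[
\frac{N^2A_z}{e^2m}+O\big(X^{o(1)}(m^{1/2}+X^{1/2}m^{-1/2})\big).
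\]

We sieve the pairs with $n\mid k$ by the primes $p\le U$, $p\nmid N$. We remove those with $p\mid k/n$, and also those with $p\mid y$ if $p\le W$. These are conditions modulo $p^2$. For $p\nmid n$, the surviving proportion is $(1-1/p)^2$ if $p\le W$, whether or not $p\mid z$, and $1-1/p$ if $p>W$. For $p\mid n$ it is $1+O(1/p)$.

For a sieve modulus $l\le X^\eta$, apply the formula above with $e=Nl^2$ and $m=n/(n,l)$. If $\eta$ is a small constant, the total remainder is $O(X^{0.8}/n)$. Since $U=X^{o(1)}$, the fundamental lemma \cite[Lemma 6.3]{IK} finishes the proof.
\end{proof}

Taking $n=q$ and summing against $\mu^2(q)\gamma(q)$ gives
\begin{equation}\label{eq:nuz}
\sum_{x,y}\Omega\,\nu=\big(A_z+o(T^{1/2}Y)\big)\Pi\cG,\qquad\av\nu\asymp\cV\Pi\cG=\cV\cL^{1+o(1)}.
\end{equation}
As $A_z/(T^{1/2}Y)$ is a fixed smooth function of $z/Z$, the nonsquarefree $z$ contribute a proportion at most $\sum_{p>P_*}p^{-2}+o(1)$.

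\subsection{The bilinear weight}
We order large prime factors by size-biased sampling, as in \cite{DG}. The limiting model is a unit stick from which pieces $u_1,u_2,\dots$ are broken off, each uniform between $0$ and the length that remains.

\begin{lemma}\label{lem:stick}
Let $0<\eta<1$. With probability at least $\sqrt\eta$, there is a finite set $I$ with $|2\sum_{i\in I}u_i-1|\le\eta$.
\end{lemma}
\begin{proof}
Take two bins of capacity $(1+\eta)/2$, and put each piece into the bin with more room. Stop when the smaller room $m$ is at most $\eta$. This happens almost surely, and if $m\ge0$ at that time, the contents of that bin give $I$.

Define $\varphi(m)$ to be $0$ for $m<0$, to be $1$ for $0\le m\le\eta$, and to be $(2m/\eta-1)^{-1/2}$ for $m>\eta$. If the rooms are $m'\ge m>\eta$, the remaining stick has length $m+m'-\eta$. The expected value of $\varphi$ after the next step is
\[
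\frac{(m'-m)\varphi(m)+\int_0^m\varphi}{m+m'-\eta}=\varphi(m),
\]
because $\int_0^m\varphi=(2m-\eta)\varphi(m)$. So $\varphi(m)$ is a bounded martingale, and we succeed with probability $\varphi((1+\eta)/2)=\sqrt\eta$.
\end{proof}

The law of $(u_1,\dots,u_s)$ is $f(u)\prod du_i/u_i$, where
\[
f(u)=\prod_{i=1}^s\frac{u_i}{1-u_1-\dots-u_{i-1}}.
\]
Write $u_0=1-u_1-\dots-u_s$. Apply the lemma with $\eta=1/64$, fix a large $s$, and approximate from inside. We obtain finitely many disjoint boxes $B=\prod B_i\subset\mr^s$, sets $I_B\subset\{1,\dots,s\}$, and constants $0<c_B<\inf_Bf$. On the closure of $B$ we have $u_0,\dots,u_s>0$, $u_0<1/4$ and $|2\sum_{I_B}u_i-1|\le1/64$. Moreover
\begin{equation}\label{eq:theta}
\theta:=\sum_Bc_B\int_B\prod_i\frac{du_i}{u_i}>0.12 .
\end{equation}
Neither $I_B$ nor its complement is empty.

Let $y$ be good, and put $\cL'=\frac{60}{61}\cL$. Regard $\pi_i$ and $\sigma$ as functions on ideals through the norm. For $1\le i\le s$, let $\fr r_i$ run over ideals of prime norm with $\log|\fr r_i|/\cL'\in B_i$, and let $\fr r_0$ run over ideals of $U$-rough norm. Let $\kappa_B$ count the representations of an ideal as $\prod_{i\in I_B}\fr r_i$, and $\kappa_B'$ those as $\fr r_0\prod_{i\notin I_B}\fr r_i$. Using convolution of ideals, set
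\[
\alpha_{B,i}=\sigma*\pi_2^{*i}*\kappa_B,\qquad\beta_{B,i}=\sigma*\pi_2^{*(J-i)}*\kappa'_B\qquad(0\le i\le J).
\]
An ideal of norm $\le X$ has at most $61J$ prime factors of norm above $e^H$. So these coefficients are at most $\cL^{o(1)}$.

Fix a smooth $g\ge0$ supported in $[-1,1]$ with $\int g=1$, and define
\begin{equation}\label{eq:nu1}
\nu_1(\fr k)=2H\sum_Bc_B\sum_{i=0}^J\ \sideset{}{'}\sum_{\fr k=\fr p\fr p'\fr m\fr n}\pi_0(\fr p)\pi_1(\fr p')\alpha_{B,i}(\fr m)\beta_{B,i}(\fr n)\,g\Big(\log\frac{W|\fr m|}{|\fr n|}\Big).
\end{equation}
The dash means that $|\fr m|$ and $|\fr n|$ are each squarefree. With or without this restriction, $\nu_1(\fr k)\ll\cL^3$ for $|\fr k|\le X$, as in \eqref{eq:gamma}. A triple receives the weight $\nu_1(\fr k)$ if $y$ is good and $(x,y)=1$, and the weight $\nu_1=0$ otherwise.

\subsection{Comparing the two weights}
For $h\in\{g,g'\}$ put
\[
\tau_h(d;t)=\sum_{d=d_1d_2}\sigma(d_1)\sigma(d_2)\,h\big(t+\log(d_1/d_2)\big).
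\]
The next lemma uses the Fourier method of Maier and Tenenbaum \cite{MaT}.

\begin{lemma}\label{lem:div}
We have
\[
\sum_d\frac{\mu^2(d)}d\sup_{|v|\le3H}\int_\mr|\tau_h(d;t+v)-\tau_h(d;t)|\,dt=o\Big(\frac{\log^2U}{\log^2W}\Big).
\]
\end{lemma}
\begin{proof}
We may drop the two truncations in $\sigma$, since they affect a proportion $o(1)$ of $\sum1/(d_1d_2)$. Form a random $d$ by including each prime in $(2W,U]$ independently with probability $2/(p+2)$. The probability of $d$ is proportional to $\tau(d)/d$. It therefore suffices to show that the supremum divided by $\tau(d)$, which is bounded, tends to zero in probability.

For $u>0$ put $L(u)=\max(1/u,\log2W)$, and let $n(u)$ count the $p\mid d$ with $\log p>L(u)$. If $L(u)\le\log U$, its mean is $2\log(\log U/L(u))+O(1)$. Let $\mathcal E$ be the event that
\[
\log d\le C\log U,\qquad n(u)\ge1.9\log\frac{\log U}{L(u)}-C\quad\text{for all }u>0.
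\]
Apply Markov's inequality to the first condition, and Chernoff's inequality at integer values of $\log(\log U/L(u))$ to the second. We see that $\mathcal E$ has probability tending to $1$ as $C\to\infty$, uniformly in $X$.

Since $1.9\log2>1.3$, on $\mathcal E$ we have
\[
\prod_{p\mid d}\cos^2(u\log p)\le2^C\Big(\frac{L(u)}{\log U}\Big)^{1.3}\prod_{\substack{p\mid d\\ \log p>L(u)}}\big(1+\cos(2u\log p)\big).
\]
The last product has mean $\ll\exp(2\sum\cos(2u\log p)/p)\ll\log^6(3+u)$. Here primes with $\log p\le\log^3(3+u)$ are treated trivially. The others contribute $O(1)$ to the sum, by the prime number theorem and $uL(u)\ge1$.

The Fourier transform of $\tau_h(d;\cdot)/\tau(d)$ is $\widehat h(u)\prod_{p\mid d}\cos(u\log p)$. By Plancherel, the mean of $\one_{\mathcal E}\tau(d)^{-2}\sup_v\|\tau_h(d;\cdot+v)-\tau_h(d;\cdot)\|_2^2$ is
\[
\ll_C\int_0^\infty|\widehat h(u)|^2\min(1,H^2u^2)\Big(\frac{L(u)}{\log U}\Big)^{1.3}\log^6(3+u)\,du\ll\frac{H^{0.3}+(\log W)^{1.3}}{(\log U)^{1.3}}.
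\]
This is $o(1/\log U)$. On $\mathcal E$ the functions are supported in an interval of length $O(C\log U)$, so Cauchy's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dom}]
For squarefree $q$ define
\[
R_h(q;t)=\sum_{q=pp'p_1\cdots p_Jd}\pi_0(p)\pi_1(p')\pi_2(p_1)\cdots\pi_2(p_J)\cdot2H\sum_{i=0}^J\tau_h(d;t+t_i),
\]
where $t_i=\log(p_1\cdots p_i)-\log(p_{i+1}\cdots p_J)$. The gaps between the $t_i$ are $2H(1+O(1/J))$, and $t_J=-t_0\ge\cL/61$. The function $\tau_h(d;\cdot)$ is supported within $o(\cL)$ of the origin. Hence, for $|t|\le\cL/63$,
\[
(\sigma*\sigma)(d)\int h=\sum_{i<J}\int_{t_i}^{t_{i+1}}\tau_h(d;t+v)\,dv.
\]
The inner sum in $R_h$ is a Riemann sum for this integral. Its error, integrated over $t$, is $\ll JH$ times the supremum in Lemma \ref{lem:div}, plus $O(H(\sigma*\sigma)(d))$. Therefore
\begin{equation}\label{eq:riemann}
\sum_q\frac{\mu^2(q)}q\int_{|t|\le\cL/63}\Big|R_h(q;t)-\gamma(q)\int h\Big|\,dt=o(\cL\cG).
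\end{equation}

We may assume that $k$ is squarefree and $\nu_1\ne0$. Divisors of $\fr k$ then correspond to divisors of $k$. Write $k=qr$ with $r$ the $U$-rough part, so that $\log r\sim\cL'$. Summing successively over the primes $r_s,\dots,r_1$ gives
\[
\sum_{r_1\cdots r_s\mid r}\ \prod_{i=1}^s\frac{\log r_i}{\log(r/(r_1\cdots r_{i-1}))}\le1 .
\]
The boxes are disjoint and $c_B<\inf_Bf$, so $\sum_Bc_B(\kappa_B*\kappa'_B)(r)\le1$ for large $X$. It follows from \eqref{eq:nu1} that
\[
\nu_1-\nu\le\sum_Bc_B\sum_{r=mn}\kappa_B(m)\kappa'_B(n)\,|R_g(q;t)-\gamma(q)|,\qquad t=\log(Wm/n).
\]
Here $\kappa_B,\kappa_B'\ll1$, $|t|\le\cL/64$, and $qm\le X^{\frac1{61}+\frac{60}{61}\cdot\frac{65}{128}+o(1)}\le X^{0.52}$.

Fix $q$ and restrict $t$ to $[j,j+1]$. Then $m\asymp(e^jT/(Wq))^{1/2}$. All prime factors of $m$ exceed a fixed power of $X$, so $\sum\kappa_B(m)/m\ll1/\cL$. By Lemma \ref{lem:sieve}, the triples attached to each $m$ have total $\Omega$-weight $O(\cV\Pi/(qm))$. Finally,
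\[
\sup_{[j,j+1]}|R_g-\gamma(q)|\le\int_j^{j+1}\big(|R_g-\gamma(q)|+|R_{g'}|\big)\,dt .
\]
Summing over $j$ and $q$ with \eqref{eq:riemann} gives $o(\cV\Pi\cG)=o(\av\nu)$.
\end{proof}

\subsection{Estimating the remainder term}
Fix a good $y$ and put $M=Y^{3/2}$, so that $T=PM^2$ and $\cV=YPM$. Let $\Xi$ be the set of $\xi$ with integers $x,z\equiv1\pmod N$ of either sign and $(x,y)=1$. Define
\[
w^+(\fr k)=\sum_{\xi\in\Xi,\ (\xi)=\fr{ck}}\omega_3(\arg\xi),\qquad w^-(\fr k)=\sum_{\xi\in\Xi,\ (\xi)=\fr{ck}}\omega_3(\arg\xi)\js xy .
\]
An ideal is \emph{primitive} if no rational prime divides it.

\begin{lemma}\label{lem:expand}
There are expansions $w^\pm=\sum_\psi c^\pm_\psi\psi$ with $c_1^-=0$ and
\[
c_\psi^\pm\ll(h_Ky)^{-1}(1+|j(\psi)|)^{-2}.
\]
If $Y\le t\ll M$, and the coefficients $|a(\fr a)|\le1$ are supported on primitive ideals of norm $\le t$, then
\begin{equation}\label{eq:mean}
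\sum_{j(\psi)=j}|c^\pm_\psi|\,\Big|\sum_{\fr a}a(\fr a)\psi(\fr a)\Big|^2\ll\frac{t\log W}{(1+|j|)^2}.
\end{equation}
\end{lemma}
\begin{proof}
We have $6a_0\cO\subset\mz[\sqrt{-3a_0y}]$ and $108a_0^2b_0\mid N$. So $\Xi$ and the symbol $\js xy$ are invariant under translation by $\fr f$. Fix $\xi_0\in\Xi$, and write the generators of $\fr{ck}$ as $\xi_0\alpha$. Then $\one_\Xi$ and $\one_\Xi\js xy$ become functions of $\alpha\in(\cO/\fr f)^\times$. Their support has density at most $1/y$, because elements of $\Xi$ are rational modulo $y$.

Let $\mathcal H\subset(\cO/\fr f)^\times$ consist of the classes of integers $n\equiv1\pmod N$ prime to $y$. It has index $O(y)$. Under $\mathcal H$, the two functions transform by $1$ and by $\js ny$ respectively. Expand them in characters of $(\cO/\fr f)^\times$, expand $\omega_3$ in its Fourier series, and detect that $\fr{ck}$ is principal by class group characters. This gives the expansions and the bound for $c_\psi^\pm$. Since $\js\cdot y$ is nontrivial on $\mathcal H$, we have $c_1^-=0$.

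Let $\mathcal C$ be the group of fractional ideals prime to $\fr f$, modulo principal ideals having a generator in $\mathcal H$. It has order $O(h_Ky)$. For a given sign and $j$, the characters that occur lie in one coset of the dual of $\mathcal C$. By orthogonality, the left side of \eqref{eq:mean} is $\ll(1+|j|)^{-2}$ times the number of pairs of primitive ideals of norm $\le t$ in the same class of $\mathcal C$.

A class of $\mathcal C$ maps to a single ideal class of the order $\mz+y\cO$. Its primitive ideals of norm $\le t$ therefore inject into the primitive vectors on which a definite binary form of discriminant $y^2d_K$ is $\le t$. These vectors lie in a centered ellipse of area $O(t/M)=O(1)$, so there are $O(1)$ of them. Now apply \eqref{eq:ideals}.
\end{proof}

Apart from the factor $\omega_1(y/Y)$, the contributions of $y$ to the left sides of \eqref{eq:mass} and \eqref{eq:cancel} are $\sum_\psi c^\pm_\psi\mathcal D^\pm(\psi)$. Here
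\[
\mathcal D^+(\psi)=\sum_{\fr k}\nu_1(\fr k)\psi(\fr k)\omega_2(|\fr k|/T),
\]
and $\mathcal D^-$ has the extra factor $\lambda(|\fr k|)$.

\begin{prop}\label{prop:II}
We have
\[
\sum_{\psi\text{ not special}}|c^\pm_\psi\mathcal D^\pm(\psi)|\le P^{1-\delta}M\cL^{1+o(1)}.
\]
\end{prop}
\begin{proof}
Fix $B$ and $i$ in \eqref{eq:nu1}. The supports force $W|\fr m|\asymp|\fr n|\asymp M$. Record these conditions, and separate the variables in $g$ and $\omega_2$ by Fourier inversion. We obtain an integral, against a rapidly decreasing function of $(u,u')\in\mr^2$, of products $\cP_0\cP_1\mathcal A\mathcal B$. The four factors are the sums over $\fr p,\fr p',\fr m,\fr n$, twisted by $\psi$, by imaginary powers of the norm, and possibly by $\lambda$.

Suppose that $|j(\psi)|\le W$. Then Lemma \ref{lem:good} gives $\cP_1\ll(1+|u|+|u'|)W^{1-2\delta}$, and trivially $\cP_0\ll P$. Either $|\cP_0|\le P^{1-\delta}$ or $|\cP_0|^\ell>W^{1-\delta}$. In both cases
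\[
|\cP_0\cP_1|\ll(1+|u|+|u'|)P^{1-\delta}\big(|\cP_1|+|\cP_0|^\ell\big).
\]

The sums $\mathcal B$, $\cP_1\mathcal A$ and $\cP_0^\ell\mathcal A$ run over ideals of norm $O(M)$, with coefficients at most $\cL^{o(1)}$. In the first two, the ideals are primitive. In the third, they are $e\fr a$ with $\fr a$ primitive and $e$ a product of at most $\ell/2$ primes from $(P,2P]$. We apply \eqref{eq:mean} for each $e$ with $t\asymp M/e^2$, and use Minkowski's inequality and $\sum1/e\ll1$. Thus all three sums have mean square at most $M\cL^{o(1)}(1+|j|)^{-2}$ in the sense of \eqref{eq:mean}.

By Cauchy's inequality, the characters with $|j|\le W$ contribute at most $P^{1-\delta}M\cL^{o(1)}$. For $|j|>W$ we use only $\cP_0\ll P$, and get $PM\cL^{o(1)}/W$. Multiplying by $2H$ and summing over $B$ and $i$ costs a factor $O(\cL)$.
\end{proof}

Summed over $y$, this bound is $\cV\cL^{1-2\varepsilon\delta+o(1)}=o(\av\nu)$.

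\subsection{Evaluating the main term}
Let $\psi$ be special. There are $O(T\cL/W)$ ideals of norm $O(T)$ whose norm has a repeated prime factor above $W$. So we may drop the dash in \eqref{eq:nu1}, at a cost $O(T\cL^{-50})$ in $\mathcal D^\pm(\psi)$.

Fix $B$, the ideal $\fr r_0$, and $\fr q=\fr p\fr p'\fr p_1\cdots\fr p_J\fr d_1\fr d_2$ together with its factorization. Denote norms by the corresponding Latin letters. Up to a factor of modulus one, what remains is
\[
\sum_{\fr r_1,\dots,\fr r_s}\psi(\fr r_1\cdots\fr r_s)\,\omega_2\Big(\frac{qr_0r_1\cdots r_s}T\Big)\Gamma\Big(\sum_{i=1}^s\pm\log r_i-\log r_0\Big).
\]
Here the sign is $+$ exactly on $I_B$, and $\Gamma(t)=2H\sum_{i=0}^Jg(t+t_i+\log(Wd_1/d_2))$.

Apply Lemma \ref{lem:good}(i) and partial summation to one prime at a time. Each application has error $O(\cL W^{-2\delta}T/(qr_0))$, and the total is $O(T\cL^{-50})$. If $\psi\ne1$ there is no main term. Since $c_\psi^\pm\ll\cL^{o(1)}/M$, the nontrivial special characters are negligible. As $c_1^-=0$, this and Proposition \ref{prop:II} prove \eqref{eq:cancel}.

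For $\psi=1$, put $v_i=\log r_i$. The sum becomes
\[
\int_{\cL'B}e^{\sum v_i}\omega_2\Big(\frac{qr_0e^{\sum v_i}}T\Big)\Gamma\Big(\sum\pm v_i-\log r_0\Big)\prod_i\frac{dv_i}{v_i}.
\]
The forms $\sum v_i$ and $\sum\pm v_i$ are independent, so we take them among the coordinates. The first lies within $O(1)$ of $\log(T/(qr_0))=(1-u_0+o(1))\cL'$, where $u_0=\log r_0/\cL'$. For the second we use $\int_t^{t'}\Gamma=t'-t+o(\cL)$, valid for $|t|,|t'|\le\cL/63$. The integral is therefore
\[
\frac{T\int\omega_2}{qr_0\cL'}\big(F_B(u_0)+o(1)\big),
\]
uniformly, where $F_B$ is the continuous density of $1-\sum u_i$ under $\one_B\prod du_i/u_i$.

By Lemma \ref{lem:good}(ii) and $U=X^{o(1)}$, for each fixed $t>0$,
\[
\sum_{\fr r_0}r_0^{-1-t/\cL'}\sim\frac{\cL'}t\prod_{p\le U}\Big(1-\frac1p\Big).
\]
By the continuity theorem for Laplace transforms, the masses $1/r_0$ at the points $u_0$, divided by $\cL'\prod_{p\le U}(1-1/p)$, converge to Lebesgue measure. Hence
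\begin{equation}\label{eq:D1}
\mathcal D^+(1)=(\theta+o(1))\,\cG_y\,T\Big(\int\omega_2\Big)\prod_{p\le U}\Big(1-\frac1p\Big)+O(T\cL^{-50}),
\end{equation}
where $\cG_y$ is the sum of $1/|\fr q|$ over the factorized ideals $\fr q$ above.

Next let $A'_y=N^{-2}\iint\omega_2(k/T)\omega_3(\arg\xi)\,dx\,dz\asymp PM$. To find $c_1^+$, sum the expansion of $w^+$ against $\omega_2(|\fr k|/T')$, and let $T'\to\infty$ with $y$ fixed. Count lattice points on one side and ideals on the other. The factors at $p\mid y$ cancel, leaving
\[
A'_y=c_1^+\,T\Big(\int\omega_2\Big)L(1,\chi_K)\prod_{p\mid N}\Big(1-\frac1p\Big)\Big(1-\frac{\chi_K(p)}p\Big).
\]
Put $\Pi_y=\prod_{p\le U,\,p\nmid N}(1-1/p)(1-\chi_K(p)/p)$. By \eqref{eq:D1} and Lemma \ref{lem:good}(ii),
\begin{equation}\label{eq:main}
c_1^+\mathcal D^+(1)=(\theta+o(1))A'_y\Pi_y\cG_y+O(PM\cL^{-40}).
\end{equation}

It remains to bound the mass of $\nu$ for the same $y$. For $p\nmid N$, the congruence $p\mid k$ has $1+\chi_K(p)$ roots in $x$ if $p\nmid z$, and one root if $p\mid z$. Thus the number of roots modulo a squarefree $q$ in the support of $\gamma$ is the number of ideals of norm $q$. The $q$ sharing a factor with $y$ are negligible, since $\sum_{p\mid y}1/p\ll\cL/W$.

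Apply the fundamental lemma in $x$ for each $q$ and $z$. The sieve product is at most $(1+O(1/P_*))\Pi_y\prod_{p\mid z}(1+2/p)$, and the last factor has mean $1+O(1/P_*)$ over $z$. Therefore
\[
\sum_{x,z}\omega_2(k/T)\omega_3(\arg\xi)\,\nu\le(1+O(1/P_*))A'_y\Pi_y\cG_y+O(PM\cL^{-40}).
\]
Compare this with \eqref{eq:main}, sum over good $y$, and use \eqref{eq:theta}, Lemma \ref{lem:exc} and Proposition \ref{prop:II}. This proves \eqref{eq:mass}, and with it Theorem \ref{thm:root}. \qed

\section{On the weighted average of the $5$-Selmer group}\label{sec:selmer}
\subsection{The results of Bhargava and Shankar}
We need the ingredients of the count in \cite{BS5}, whose algebraic part rests on work of Fisher. Let $V$ be the $50$-dimensional space of quintuples of skew-symmetric $5\times5$ matrices. It is acted on by the semisimple group
\[
G=\{(g_1,g_2)\in GL_5^2:(\det g_1)^2\det g_2=1\}/\{(t,t^{-2})\}.
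\]
There are invariants $a(v),b(v)\in\mz[1/6][V]$ of degrees $20$ and $30$. A vector $v$ with $\Delta\ne0$ defines a $5$-covering of $E_{a(v),b(v)}$, and its stabilizer is the $5$-torsion of that curve. It is called soluble if the covering has a point, and strongly irreducible if the covering is nontrivial. For $v\in V_{\mz_p}$ put
\[
\phi_p(v)=\frac{\one_{v\text{ soluble over }\mq_p}}{\#\{g\in G_{\mz_p}\backslash G_{\mq_p}:gv\in V_{\mz_p}\}}\le1 .
\]
With the invariants suitably normalized by powers of $6$, the following facts are in \cite[\S\S2--4]{BS5}.

\begin{enumerate}
\item[(S1)] If $(a,b)\in S$ and $E_{a,b}(\mq)[5]=0$, then $|\Sel_5(E_{a,b})|-1=\sum_v\prod_p\phi_p(v)$. The sum is over strongly irreducible $G_\mz$-orbits in $V_\mz$ with invariants $(a,b)$.
\item[(S2)] Where $\Delta\ne0$, the function $\phi_p$ is locally constant, and it equals $1$ if $p\nmid6\Delta$. The vectors with given invariants and $\Delta\neq0$ form a single orbit, both over $\mr$ and over $\mathbb C$.
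\item[(S3)] There are constants $c_\infty$ and $c_p=1+O(p^{-2})$ with $\vol(G_\mz\backslash G_\mr)c_\infty\prod_pc_p=5$ and the following properties. The integral of $\phi_p$ over the vectors with invariants in an open set $\Sigma\subset\mz_p^2$ is $c_p\vol\Sigma$. If $\int_{G_\mr}\Psi(gv)\,dg=\Phi(a(v),b(v))$, then $\int_{V_\mr}\Psi=c_\infty\int_{\mr^2}\Phi$.
\item[(S4)] Let $\mathcal F$ be the standard fundamental domain for $G_\mz\backslash G_\mr$, and let $\mathcal K$ be a compact subset of $\{\Delta\ne0\}$. Count the strongly irreducible $v\in V_\mz\cap X^{1/60}g\mathcal K$ whose lowest weight coordinate is zero. The integral of this count over $g\in\mathcal F$ is $O(X^{499/600})$ \cite[Proposition 18]{BS5}.
\end{enumerate}

At the primes dividing $z$ we need a uniform version of (S2).

\begin{lemma}\label{lem:period}
There is an absolute $C$ such that, for all large $p$, the function $\phi_p\one_{p^2\|a,\ p^2\|b}$ on $V_{\mz_p}$ is periodic modulo $p^C$.
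\end{lemma}
\begin{proof}
The reduction is additive and $p>5$, so $E(\mq_p)/5E(\mq_p)=0$. By local duality, every $5$-covering is soluble.

On $V^\circ=\{\Delta\ne0\}$, orbits are closed and stabilizers are finite. So the map $G\times V^\circ\to V^\circ\times V^\circ$ is proper \cite[Corollary 2.5]{GIT}, and hence finite. It follows that the matrix entries of $g$ on $V$ satisfy fixed monic equations over $\mz[1/N_1][v,gv,1/\Delta]$, for some absolute $N_1$. If $v$ and $gv$ are $p$-integral and $p^4\,\|\,\Delta$, then $p^Cg$ is therefore integral. Thus the set in the denominator of $\phi_p(v)$ depends only on $v\bmod p^C$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:selmer}}
For each $z$, write $\Omega=\Phi_z(aX^{-1/3},bX^{-1/2})$. The $\Phi_z$ have a common compact support and uniformly bounded derivatives. Take a smooth $\Psi_0\ge0$ of compact support in $V_\mr^\circ$ whose orbit integrals are positive above that support. Multiplying it by $\Phi_z$ and dividing by its orbit integral gives a bounded family of smooth functions $\Psi_z\ge0$ with orbit integrals $\Phi_z$. By (S1) and unfolding,
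\begin{equation}\label{eq:unfold}
\av{\nu^*(|\Sel_5(E)|-1)}=\int_{\mathcal F}\sum_v\nu^*\prod_p\phi_p(v)\,\Psi_z(X^{-1/60}g^{-1}v)\,dg .
\end{equation}
Here $v$ runs over the strongly irreducible integral vectors whose invariants come from a triple $(x,y,z)$.

Let $\eta>0$ be a small constant. The part of $\mathcal F$ where some torus coordinate exceeds $X^\eta$ has measure $O(X^{-\eta})$. If a vector in the sum has nonzero lowest weight coordinate, then the box containing the support has all sides $\gg1$, and so it contains $O(X^{5/6})$ lattice points. The other vectors are covered by (S4). Since $\nu^*\ll\cL^2$, this part of $\mathcal F$ contributes $O(X^{5/6-c})$ for some $c>0$.

In the rest of $\mathcal F$, the entries of $g^{\pm1}$ are $\ll X^{O(\eta)}$. If $\eta$ is small enough, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{v\in V_\mz}F(v)\Psi_z(X^{-1/60}g^{-1}v)=X^{5/6}\,\overline F\int\Psi_z+O(X^{-10})
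\end{equation}
for any $|F|\le1$ that is periodic to a modulus $\le X^{2/121}$ and has mean $\overline F$.

Fix squarefree $z$ and $q$. The invariants of the corresponding vectors lie in the following sets $\Sigma_p\subset\mz_p^2$:
\[
\begin{array}{ll}
a_0(1+N\mz_p)\times b_0(1+N\mz_p)&\text{if }p\mid N,\\
\{p^2\,\|\,a,\ p^2\,\|\,b\}&\text{if }p\mid z,\\
\{p\mid\Delta\}&\text{if }p\mid q,\\
\{p\nmid a\Delta\}&\text{for the other }p\le W,\\
\{p\nmid\Delta\}&\text{for the other }p\le U.
\end{array}
\]
For an upper bound we keep only these conditions. We also drop strong irreducibility, and replace $\phi_p$ by $1$ for $p\nmid Nz$.

The conditions and weights at $p\mid Nzq$ have period $\ll z^Cq=X^{1/61+o(1)}$, by Lemma \ref{lem:period}. Their means are $c_p\vol\Sigma_p$ for $p\mid Nz$, and
\[
1-c_p(1-1/p)=(1+O(1/p))\,c_p\vol\Sigma_p\qquad\text{for }p\mid q.
\]
The remaining conditions are modulo $p$ and have density $c_p\vol\Sigma_p=1-O(1/p)$. We impose them with an upper bound sieve of level $X^\eta$. By \eqref{eq:poisson}, \eqref{eq:gamma} and the fundamental lemma, these vectors contribute at most
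\[
\gamma(q)\Big\{(1+o(1))X^{5/6}\int\Psi_z\prod_{p\le U}c_p\vol\Sigma_p+O(X^{-5})\Big\}
\]
to the sum in \eqref{eq:unfold}.

The substitution $a=a_0z^2y$, $b=b_0z^2x$ shows that
\[
X^{5/6}\int\Phi_z\prod_{p\le U}\vol\Sigma_p=(1+o(1))\frac{A_z\Pi}q .
\]
Integrate over $g$, apply (S3), and sum over $q$ and $z$. By \eqref{eq:nuz} and Lemma \ref{lem:exc},
\[
\av{\nu^*(|\Sel_5(E)|-1)}\le(5+o(1))\,\Pi\cG\sum_z\mu^2(z)A_z=(5+o(1))\av{\nu^*}.
\]
This is Theorem \ref{thm:selmer}. \qed

\end{document}
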